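\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib} \bibpunct{(}{)}{;}{a}{}{,}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Xhat}{\hat X}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calH}{\mathcal{H}}

\begin{document}

\title{Recovering shared latent positions from multiple networks at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
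\maketitle

\begin{abstract}
Suppose that independent weighted networks on the same $n$ vertices have a common expectation $XX^T$, with $X\in\R^{n\times d}$, and unknown sub-gamma noise that may vary across edges and networks. We study the largest error made in estimating a row of $X$. Let $\lambda$ be the $d$-th eigenvalue of $XX^T$ and $\sigma$ the noise level of the inverse-variance average of the networks. For $\lambda\ge C\sigma\sqrt n$, we give a polynomial-time estimator with error $O(\sigma\sqrt{(d+\log n)/\lambda})$ under sub-Gaussian noise. Sub-gamma tails add one term, which is also unavoidable. The bound involves neither the coherence nor the condition number of $X$. Under normal noise, we determine the minimax rate up to constants for every rank and on both sides of the threshold $\lambda=\sigma\sqrt n$. Below the threshold, the rate jumps to $\sigma^{1/2}(d+\log n)^{1/4}$.
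\end{abstract}

\section{Introduction}
\label{sec:intro}

A neuroimaging study typically produces one weighted network per subject, all on a common set of brain regions. Some subjects are measured more accurately than others, and so are some connections. A natural goal is to combine these networks to estimate a latent position for each vertex. Since conclusions are drawn about individual regions, one wants a guarantee that holds at every vertex.

\citet{LLL} studied this problem for $N$ networks with common expectation $P=XX^T$ of rank $d$, where the $s$-th network has $(\nu_s,b_s)$-sub-gamma edge noise. They estimate a weight for each network and take the adjacency spectral embedding (ASE) of the weighted average. Write $\lambda=\lambda_d(P)$, $\kappa=\lambda_1(P)/\lambda$ and $\sigma_0^{-2}=\sum_s(\nu_s+b_s^2)^{-1}$. Their main result (Theorem 3 there) bounds the largest row error by
\begin{equation}\label{eq:LLL}
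\frac{Cd\,\sigma_0\log n}{\lambda^{1/2}}+\frac{Cd\,\kappa\, n\,\sigma_0^2\log^2n}{\lambda^{3/2}},
\end{equation}
provided that $\lambda\gg\sigma_0\sqrt n\log n$ and that four further growth conditions hold.\footnote{The logarithms in \eqref{eq:LLL} appear in their proof, though not in the statement displayed in the arXiv version. Theorem~\ref{thm:minimax} below shows that some logarithmic factor is necessary.}

In this paper we find the correct rate. Under weaker assumptions, and with a different estimator, we replace \eqref{eq:LLL} by
\begin{equation}\label{eq:new}
\frac{C\sigma_0(\sqrt d+\log n)}{\lambda^{1/2}},
\qquad\text{and by}\qquad
\frac{C\sigma_0\sqrt{d+\log n}}{\lambda^{1/2}}\quad\text{if all } b_s=0 .
\end{equation}
Both bounds are optimal up to the constant. We also give a bound that needs no assumption on $\lambda$, and show that it is optimal for normal noise below the spectral threshold.

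Row-wise perturbation theory for spectral estimators is by now well developed \citep{CTP,Lei,AFWZ,CCFM}. Recently, \citet{LWW} gave bounds for eigenvectors and for the ASE under general variance profiles, and described the bias that such profiles cause. These bounds contain terms that grow with the coherence, that is, with the largest row norm of the eigenvector matrix of $P$. Such terms cannot be removed from a bound for the ASE, as Example~\ref{ex:hub} below shows.

The closest earlier results are due to Yan and Levin. \citet{YL23} prove lower bounds for binary networks that are tight up to logarithmic factors. \citet{YL24} give a coherence-free eigenvector estimator in rank one under normal noise, optimal up to logarithmic factors. They assume $\lambda\gtrsim\sigma_0\sqrt{n\log n}$ and a gap among the entries of the eigenvector, and they conjecture that dependence on coherence is suboptimal in higher rank as well. \citet{YL25} use several observed networks to debias the spectral estimator, and obtain near-minimax bounds for symmetric noise with comparable variances and bounded $\kappa$. Our results allow growing rank, arbitrary $\kappa$, arbitrary coherence and skewed, heteroskedastic noise. They hold even when there is only one network, and they lose no logarithmic factors.

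Section~\ref{sec:setup} describes the model and the embedding that replaces the ASE. Section~\ref{sec:method} treats fixed weights and determines the minimax rate. Section~\ref{sec:estimate} treats estimated weights and derives \eqref{eq:new}. Section~\ref{sec:discussion} lists the questions that remain. Proofs are in the appendices.

\section{Problem Setup and Notation}
\label{sec:setup}

We observe independent symmetric matrices $A^{(1)},\dots,A^{(N)}\in\R^{n\times n}$, $n\ge3$, with expectation $P=XX^T$. Here $X\in\R^{n\times d}$ and $d\le n$ is known. The entries of $A^{(s)}-P$ on and above the diagonal are independent and $(\nu_s,b_s)$-sub-gamma \citep[Section 2.4]{BLM}. They need not be identically distributed. We write $\lambda=\lambda_d(P)$. When $\lambda>0$ we take $X=U\Lambda^{1/2}$, with $U^TU=I$ and $\Lambda$ diagonal. The loss is
\[
\delta(\Xhat,X)=\min_{V\text{ orthogonal}}\|\Xhat-XV\|_{2,\infty},
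\]
where $\|M\|_{2,\infty}=\max_i\|M_i\|$ and $M_i$ is the $i$-th row of $M$, viewed as a column vector.

The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. We write $s_d(M)$ for the $d$-th largest singular value, $M_{SS}$ for a principal submatrix, and $\sym(M)=(M+M^T)/2$. The letters $C,c$ denote positive absolute constants that may change between occurrences, and a subscript such as $\eps$ indicates dependence on that parameter. \emph{With high probability} (w.h.p.) means with probability at least $1-Cn^{-2}$. Estimators may be randomized. They return $0$ if one of their steps is undefined.

\begin{definition}
Let $\sigma>0$ and $0\le\beta\le\sigma$. A mean-zero random variable $Z$ has \emph{type} $(\sigma,\beta)$ if $\Pr[|Z|>\sigma\sqrt{2t}+\beta t]\le2e^{-t}$ for all $t>0$. A symmetric matrix has type $(\sigma,\beta)$ if its entries on and above the diagonal are independent and have that type. We set
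\begin{equation}\label{eq:eta}
\eta=\eta(\sigma,\beta)=\sigma\sqrt{d+\log n}+\beta\log n .
\end{equation}
\end{definition}

Note that $\eta\le C\sigma\sqrt n$. For fixed weights $w_s\ge0$ summing to one, the matrix $\sum_sw_sA^{(s)}-P$ has type $(\sigma_w,\beta_w)$, where
\begin{equation}\label{eq:weights}
\sigma_w^2=\sum_sw_s^2(\nu_s+b_s^2),\qquad\beta_w=\max_sw_sb_s .
\end{equation}
The smallest value of $\sigma_w$ is $\sigma_0$, attained at $\mathring w_s=\sigma_0^2/(\nu_s+b_s^2)$.

\subsection{Motivating Examples}

\begin{example}[Normal edges]\label{ex:normal}
The errors in the $s$-th network are $\mathcal N(0,\rho_s)$. Then $\sigma_0^{-2}=\sum_s\rho_s^{-1}$. If the $\rho_s$ are known, $\sum_s\mathring w_sA^{(s)}$ is sufficient for $X$, and its errors are $\mathcal N(0,\sigma_0^2)$.
\end{example}

\begin{example}[A dominant vertex]\label{ex:hub}
In Example~\ref{ex:normal}, let $\sigma_0=1$, $d=1$ and $X=\sqrt\lambda\,e_1$, where $\lambda=\theta\sqrt n$ for a fixed $\theta>1$. The ASE is the top eigenvector of the average, multiplied by the square root of its eigenvalue. That eigenvalue is $(1+\theta^{-2}+o(1))\lambda$, and the squared first entry of the eigenvector is $1-\theta^{-2}+o(1)$ \citep{BGN}. The first entry of the ASE is therefore $\pm\sqrt{(1-\theta^{-4}+o(1))\lambda}$, an error of order $n^{1/4}$. We will see that the optimal error is of order $n^{-1/4}\sqrt{\log n}$.
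\end{example}

\subsection{Recovering Latent Positions from Test Matrices}

Let $Y$ hold the top $d$ eigenvectors of a symmetric matrix $M$ with $\lambda_d(M)>0$. Projecting the eigenvector equation away from $U$ gives
\begin{equation}\label{eq:sin}
\|YY^T-UU^T\|=\|(I-UU^T)Y\|\le\|M-P\|/\lambda_d(M).
\end{equation}
The ASE fails in Example~\ref{ex:hub} because these eigenvectors are correlated with the noise. We instead multiply the data by test matrices that need only be roughly aligned with $U$, but that interact little with the noise.

Let $A$ be symmetric, let $Y_1,Y_2,Y_3$ have $n$ rows and orthonormal columns, and let $J\subseteq[n]$. Let $R_k$ hold the top $d$ left singular vectors of $Y_k^TAY_{k+1}$, with indices modulo $3$. Put
\[
Z_k=Y_kR_k,\qquad M_{kl}=Z_k^TAZ_l,\qquad T=M_{32}^{-1}M_{31},\qquad G=\sym(M_{12}T).
\]
Define $\Emb(A;Y_1,Y_2,Y_3,J)$ to be the $n\times d$ matrix whose $i$-th row is
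\[
e_i^TAZ_1G^{-1/2}\quad(i\notin J),\qquad e_i^TAZ_2TG^{-1/2}\quad(i\in J).
\]
If all three test matrices equal $Y\in\R^{n\times d}$ and $J=\emptyset$, we write $\Emb(A;Y)$. Up to rotation, this is the Nystr\"om embedding $AY(Y^TAY)^{-1/2}$ \citep{WS}. In general, $G$ estimates $Z_1^TPZ_1$ from cross terms alone, as in multi-view moment methods \citep{AHK}.

\begin{lemma}\label{lem:emb}
Let $A=P+E$ with $\lambda>0$, and let $\alpha>0$. Suppose that
\begin{enumerate}
\item[(i)] $s_d(Y_k^TU)\ge\alpha$ for $k=1,2,3$;
\item[(ii)] $\|Y_k^TEY_l\|\le\xi$ for $k\ne l$;
\item[(iii)] $\|e_i^TEY_1\|\le\xi$ for $i\notin J$, and $\|e_i^TEY_2\|\le\xi$ for $i\in J$.
\end{enumerate}
If $\xi\le c_\alpha\lambda$, then $\Xhat=\Emb(A;Y_1,Y_2,Y_3,J)$ satisfies $\delta(\Xhat,X)\le C_\alpha\xi/\sqrt\lambda$.
\end{lemma}

This lemma is deterministic. It is proved in Appendix~\ref{apx:emb}.

\section{Methods and Theoretical Results}
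\label{sec:method}

In this section we work with one matrix $A=P+E$, where $E$ has type $(\sigma,\beta)$. By \eqref{eq:weights}, the results apply to every average with fixed weights, for all $N$ and all $d\le n$.

\subsection{Normal edges with known variances}

A normal observation with known variance can be split into independent copies by adding artificial noise \citep[see, e.g.,][]{CMW}. One copy then supplies a test matrix for another.

\begin{proposition}\label{prop:normal}
Suppose that the errors are $\mathcal N(0,\sigma^2)$ with $\sigma$ known, and that $\lambda\ge C\sigma\sqrt n$. There are polynomial-time estimators such that, w.h.p.,
\[
\delta(\Xhat,X)\le\frac{C\sigma\sqrt{d+\log n}}{\sqrt\lambda},\qquad
\delta(\hat U,U)\le\frac{C\sigma\sqrt{d+\log n}}{\lambda}.
\]
\end{proposition}

The short proof is in Appendix~\ref{apx:emb}. For positive semidefinite $P$ and known variance, the second bound confirms that coherence can be avoided in every rank, as \citet{YL24} conjectured.

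\subsection{Sub-gamma edges}

Independent copies are not available when the edge distributions are unknown. We split the vertices instead, as in \citet{McS}. A random part may miss directions of $X$ that are carried by few vertices, so we select a set $H$ of vertices to be shared by all parts. Let $c_1$ be a small absolute constant.

\begin{enumerate}
\item \emph{Perturb.} Let $h$ be the largest integer power of $2$ that is at most $c_1\lambda_d(A)/\sqrt n$. Put $A'=A+hL$, where $L$ is symmetric with independent standard Laplace entries. Let $W$ hold the top $d$ eigenvectors of $A'$, and put $\ell_i=\|W_i\|^2$.

\item \emph{Split.} Assign the vertices independently and uniformly to $\calV_1,\calV_2,\calV_3$. For each $k$, start from $Q_0=I_d/12$ and visit $i=1,\dots,n$. If $W_i^TQ_{i-1}^{-1}W_i>1/9$, flag $i$ and put $Q_i=Q_{i-1}$. Otherwise put
\[
Q_i=Q_{i-1}+\big(\mathbf 1\{i\in\calV_k\}-\tfrac16\big)W_iW_i^T .
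\]
Let $H$ be the set of vertices flagged for some $k$. Run this step $\lceil2\log_2n\rceil$ times independently, and keep a run that minimizes $\sum_{i\in H}\log(e/\ell_i)$.

\item \emph{Embed.} Put $J_k=\calV_k\setminus H$. The columns of $Y_k$ are the vectors $e_i$, $i\in H$, and the top $\min(d,|J_k|)$ eigenvectors of $A'_{J_kJ_k}$, padded with zeros. Return $\Xhat=\Emb(A;Y_1,Y_2,Y_3,J_1)$.
\end{enumerate}

The procedure runs in polynomial time, and its only inputs are $A$ and $d$.

\begin{theorem}\label{thm:strong}
There is an absolute constant $C_0$ such that, if $E$ has type $(\sigma,\beta)$ and $\lambda\ge C_0\sigma\sqrt n$, then w.h.p.
\[
\delta(\Xhat,X)\le C\,\frac{\sigma\sqrt{d+\log n}+\beta\log n}{\sqrt\lambda}.
\]
\end{theorem}

The proof is in Appendix~\ref{apx:strong}. Its main difficulty is that $H$ depends on the noise. Step 2, adapted from the online barrier method of \citet{CMP}, confines $H$ to a fixed family of $e^{Cd}$ sets. A union bound over this family is harmless for bounded noise, but too costly for exponential tails. Step 1 ensures that the selection sees only a bounded part of the noise. The use of Laplace noise to limit selection effects comes from differential privacy \citep{Dwork}, and \citet{Tetek} uses it to mask sub-exponential errors.

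\subsection{Weak signals}

When $\lambda$ is small, eigenvectors may carry no information. For symmetric $M$, define the norm
\[
\|M\|_\sharp=\max_{1\le|S|\le12d}\frac{\|M_{SS}\|_F}{\sqrt{|S|}} .
\]
The next inequality is a row-wise analogue of the Procrustes bounds of \citet{AJP}. It involves no eigenvalues.

\begin{lemma}\label{lem:procrustes}
For all $X,X'\in\R^{n\times d}$, we have $\delta(X',X)^2\le36\,\|X'X'^T-XX^T\|_\sharp$.
\end{lemma}

\begin{theorem}\label{thm:weak}
Let $E$ have type $(\sigma,\beta)$, and let $\check X$ minimize $\|A-\check X\check X^T\|_\sharp$ over $\R^{n\times d}$. For every $X\in\R^{n\times d}$, w.h.p.\ $\delta(\check X,X)\le C\sqrt\eta$.
\end{theorem}

Both statements are proved in Appendix~\ref{apx:weak}.

\subsection{The minimax rate}

Consider Example~\ref{ex:normal} with known variances, and put $\sigma=\sigma_0$. Let $\mathcal R(\lambda_0)$ be the infimum of those $r$ for which some estimator satisfies $\Pr[\delta(\Xhat,X)>r]\le1/4$ for every $X\in\R^{n\times d}$ with $\lambda_d(XX^T)\ge\lambda_0$.

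\begin{theorem}\label{thm:minimax}
Fix $\eps\in(0,1/2)$. For all $n\ge C_\eps$, all $1\le d\le n$ and all $N$,
\[
\mathcal R(\lambda_0)\asymp
\begin{cases}
\sigma^{1/2}(d+\log n)^{1/4}, & 0\le\lambda_0\le(1-\eps)\sigma\sqrt n,\\[1mm]
\sigma\sqrt{(d+\log n)/\lambda_0}, & \lambda_0\ge(1+\eps)\sigma\sqrt n,
\end{cases}
\]
where the implied constants depend only on $\eps$.
\end{theorem}

Thus the rate drops by a factor of order $(n/(d+\log n))^{1/4}$ as $\lambda_0$ crosses $\sigma\sqrt n$. Below the threshold, the eigenvalue constraint can be met by a diffuse component that is too weak to help in estimating the other rows. The proof is in Appendix~\ref{apx:minimax}. We also show there that, for one network with Laplace errors of scale $b$ and $\lambda_0\ge b\sqrt n$, the minimax error is at least $cb(\sqrt d+\log n)/\sqrt{\lambda_0}$. Hence the term $\beta\log n$ in Theorem~\ref{thm:strong} cannot be dropped.

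\section{Estimating the Network Weights}
\label{sec:estimate}

We now assume no knowledge of the noise. Let $\tau_s>0$ be the average of $\operatorname{Var}A^{(s)}_{ij}$ over $i\le j$, and put
\[
u_s=\frac{\tau_s^{-1}}{\sum_t\tau_t^{-1}},\qquad K=\max_s\frac{\nu_s+b_s^2}{\tau_s}\ge1 .
\]
Assign the vertices independently and uniformly to $T_1$ and $T_2$. As in \citet{LLL}, we estimate noise levels from low-rank residuals, but we do so separately on the two halves:
\[
\hat\tau_{s,a}=n^{-2}\min_{\operatorname{rank}M\le d}\big\|A^{(s)}_{T_aT_a}-M\big\|_F^2,\qquad a=1,2 .
\]
For $\calS\subseteq[N]$, let $\hat A^{\calS}$ be the following entrywise average of the networks in $\calS$. On $T_1\times T_1$ the weights are proportional to $1/\hat\tau_{s,2}$. Elsewhere they are proportional to $1/\hat\tau_{s,1}$. In this way no entry influences its own weight.

Let $\hat u$ be the probability vector proportional to $(1/\hat\tau_{s,1})_{s\le N}$, and define $\Xhat$ as follows.
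\begin{enumerate}
\item If some $\hat u_s\ge1/8$, apply the procedure of Theorem~\ref{thm:strong} to one such $A^{(s)}$.
\item Otherwise, draw $\lceil2\log_2n\rceil$ uniformly random subsets of $[N]$. Let $\calS$ be the first with $\sum_{s\in\calS}\hat u_s\in[1/4,3/4]$. Return $\Emb(\hat A^{\calS};Y)$, where $Y$ holds the top $d$ eigenvectors of $\hat A^{[N]\setminus\calS}$.
\end{enumerate}
Let $\check X$ be the estimator of Theorem~\ref{thm:weak} applied to $\hat A^{[N]}$.

\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\label{eq:cond}
Kd\le cn\qquad\text{and}\qquad K\log(Nn)\le c\sqrt n
\end{equation}
for a sufficiently small absolute constant $c$. Let $\sigma_u,\beta_u$ be as in \eqref{eq:weights}. If $\lambda\ge C\sigma_u\sqrt n$, then w.h.p.
\[
\delta(\Xhat,X)\le C\,\frac{\sigma_u\sqrt{d+\log n}+\beta_u\log n}{\sqrt\lambda}.
\]
For every $\lambda\ge0$, w.h.p.\ $\delta(\check X,X)\le C\big(\sigma_u\sqrt{d+\log n}+\beta_u\log n\big)^{1/2}$.
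\end{theorem}

The proof is in Appendix~\ref{apx:main}.

\begin{remark}[Comparison with the bound \eqref{eq:LLL}]
Put $\chi^2=\sum_s\mathring w_s(1-u_s/\mathring w_s)^2$. Then
\[
\beta_u^2\le\sigma_u^2=(1+\chi^2)\sigma_0^2\le K\sigma_0^2,
\]
where the last step uses $\sigma_u^2\le K/\sum_s\tau_s^{-1}$ and $\tau_s\le\nu_s$. The assumptions of \citet[Theorem 3]{LLL} include $K\sqrt d\log^2(Nn)=o(\sqrt n)$, which implies \eqref{eq:cond}. They also give $\chi^2=O(N^{-1/2})$ and $\lambda\gg\sigma_0\sqrt n\log n$. Thus \eqref{eq:new} holds whenever their theorem applies, and it needs only $\chi^2=O(1)$.

In Example~\ref{ex:normal}, $K=1$ and $\beta_u=0$. Both rates of Theorem~\ref{thm:minimax} are then attained with unknown variances, the faster one for $\lambda\ge C\sigma_0\sqrt n$. Here $d$ may be as large as $cn$ and $N$ as large as $e^{c\sqrt n}/n$, whereas their assumptions force $N=O(n)$.
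\end{remark}

\begin{remark}[Some condition on the variances is needed]
Take $N=2$ and $d=1$. In one model, $P=\lambda e_1e_1^T$, the first network is exact, and the second has a random sign added to entry $(1,1)$. In another, $P=(\lambda+1)e_1e_1^T$ and the networks exchange roles. The data $(\lambda e_1e_1^T,(\lambda+1)e_1e_1^T)$ have probability $1/2$ in both models. So no estimator matches the error, zero, of one that knows the noise parameters. We do not claim that \eqref{eq:cond} is the weakest sufficient condition.
\end{remark}

\section{Summary and Discussion}
\label{sec:discussion}

The optimal row-wise error for shared latent positions is governed by the rank, the smallest signal eigenvalue and the pooled noise level. Coherence and conditioning need not enter, even when the edge distributions are unknown.

Several questions remain. We do not know a polynomial-time estimator with the guarantee of Theorem~\ref{thm:weak}. We locate the threshold exactly only for normal noise with known variances, and we do not describe the window $\lambda=(1+o(1))\sigma\sqrt n$. Finally, our bounds measure noise through $\nu_s+b_s^2$. They are therefore not sharp for sparse binary networks with incoherent eigenvectors, where the results of \citet{Lei} and \citet{LWW} are better suited.

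\appendix

\section{Tail bounds for sub-gamma matrices}

Let $Z$ have type $(\sigma,\beta)$. By the tail bound, $Z$ can be coupled with a standard exponential variable $\omega$ so that
\begin{equation}\label{eq:couple}
|Z|\le\sigma\sqrt{2(\omega+1)}+\beta(\omega+1).
\end{equation}
In particular, $\E Z^4\le C\sigma^4$, and $\E e^{2|Z|/h}\le\sqrt2$ when $h\ge C\sigma$.

We use the following result of \citet[Theorem 3.1 and Corollary 3.2]{ALLPT}. Let the matrix $\Gamma$ and the vector $g$ have independent standard Laplace entries. Let $S,T$ be origin-symmetric convex bodies in the Euclidean unit ball. For $t\ge1$, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:chevet}
\sup_{y\in S,\,z\in T}y^T\Gamma z\le C\Big(\E\sup_{y\in S}g^Ty+\E\sup_{z\in T}g^Tz+t\Big).
\end{equation}
By approximation, $S$ and $T$ may be unit balls of subspaces.

\begin{lemma}\label{lem:noise}
Let $E$ have type $(\sigma,\beta)$. Let $Y,Z$ be fixed matrices, each with at most $r$ orthonormal columns. For $t\ge1$, with probability at least $1-e^{-t}$,
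\[
\|Y^TEZ\|\le C(\sigma\sqrt{r+t}+\beta t).
\]
In particular, $\|E\|\le C\sigma\sqrt n$ w.h.p.
\end{lemma}

\begin{proof}
By Markov's inequality it suffices to bound the $L^t$ norm of $\|Y^TEZ\|$. Split $E$ into its upper and strictly lower triangular parts, each of which has independent entries. By symmetrization, the contraction principle and \eqref{eq:couple}, we may replace each part, at the cost of a factor $2$, by the full matrix with independent entries
\[
\epsilon_{ij}\Big(\sigma\sqrt{2(\omega_{ij}+1)}+\beta\Big)+\beta\epsilon_{ij}\omega_{ij},
\]
where the $\epsilon_{ij}$ are random signs. The first summands are sub-Gaussian with variance parameter $C\sigma^2$. A union bound over $1/4$-nets of the two unit spheres shows that they contribute at most $C\sigma\sqrt{r+t}$. The second summands form $\beta\Gamma$. By \eqref{eq:chevet} and $\E\|Y^Tg\|,\E\|Z^Tg\|\le\sqrt{2r}$, they contribute at most $C\beta(\sqrt r+t)$. Finally, $\beta\le\sigma$.
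\end{proof}

\begin{lemma}\label{lem:sharp}
If $E$ has type $(\sigma,\beta)$, then $\|E\|_\sharp\le C\eta$ w.h.p.
\end{lemma}

\begin{proof}
Put $t=5\log n$, $B=\sigma\sqrt{2t}+\beta t$ and $\theta=4\sigma^2+2\beta^2t$. W.h.p.\ all $|E_{ij}|\le B$. Let $y_{ij}=\min(E_{ij}^2,B^2)/(4\theta)$. By \eqref{eq:couple}, $y_{ij}\le(\omega_{ij}+1)/4$. Cauchy--Schwarz then gives
\[
\E e^{y_{ij}}\le1+\E y_{ij}e^{y_{ij}}\le1+C\sigma^2/\theta .
\]
If $|S|=k$, the sum of $y_{ij}$ over $i\le j$ in $S$ therefore exceeds $Ck^2\sigma^2/\theta+(k+3)\log n$ with probability at most $n^{-k-3}$. By a union bound, w.h.p.\ $\|E_{SS}\|_F^2/k\le C(k\sigma^2+\theta\log n)$ for all $S$. This is at most $C\eta^2$ when $k\le12d$.
\end{proof}

\begin{lemma}\label{lem:laplace}
Let $Z$ have type $(\sigma,\beta)$, let $L$ be an independent standard Laplace variable, and let $h\ge C\sigma$. Then $Z^\circ=\E[Z\mid Z+hL]$ has type $(C\sigma,0)$. Conditionally on $Z+hL$, the variable $Z-Z^\circ$ has type $(C\sigma,C\beta)$.
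\end{lemma}

\begin{proof}
Given $Z+hL=y$, the law of $Z$ has density
\[
\phi(x)=\frac{e^{-|y-x|/h}}{\E e^{-|y-Z|/h}}\le\frac{e^{|x|/h}}{\E e^{-|Z|/h}}\le e^{|x|/h}\,\E e^{|Z|/h}
\]
with respect to its unconditional law. Hence $\E\phi(Z)^2\le(\E e^{2|Z|/h})^2\le2$. By Cauchy--Schwarz, $|Z^\circ|\le C\sigma$ and
\[
\Pr\big[|Z|>2\sigma\sqrt t+2\beta t\ \big|\ Z+hL\big]\le(2\cdot2e^{-2t})^{1/2}=2e^{-t}.
\]
Both claims follow, because the definition of type is vacuous for $t\le\log2$.
\end{proof}

\section{Proofs and Technical Results}

\subsection{Proofs of Lemma~\ref{lem:emb} and Proposition~\ref{prop:normal} (Embedding from test matrices)}
\label{apx:emb}

\begin{proof}[Proof of Lemma~\ref{lem:emb}]
Constants in this proof depend on $\alpha$. The matrix $S=Y_k^TPY_{k+1}$ has rank $d$, has the same column space as $Y_k^TU$, and satisfies $s_d(S)\ge\alpha^2\lambda$. By (ii) and Weyl's inequality, $\|(I-R_kR_k^T)S\|\le2\xi$. So $I-R_kR_k^T$ has norm at most $2\xi/(\alpha^2\lambda)\le1/2$ on that column space. It follows that $s_d(Z_k^TU)\ge\alpha/2$.

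Put $B_k=Z_k^TX$, so that $\|\Lambda^{1/2}B_k^{-1}\|\le C$ and $\|B_k^{-1}\|\le C/\sqrt\lambda$. For $D\in\R^{d\times d}$, define $|D|=\|\Lambda^{1/2}D\Lambda^{1/2}\|$. Since $\|U_i\|\le1$,
\begin{equation}\label{eq:algebra}
|DD'|\le|D||D'|/\lambda,\qquad\|D\|\le|D|/\lambda,\qquad\|X_i^TD\|\le|D|/\sqrt\lambda .
\end{equation}
Call $I+D$ a \emph{near-identity} if $|D|\le C\xi$. By \eqref{eq:algebra}, power series and $\xi\le c\lambda$, this property is preserved, with a larger constant, by products, inverses, symmetric parts and inverse square roots.

By (ii), for $k\ne l$ we have $M_{kl}=B_kN_{kl}B_l^T$, where $N_{kl}=I+B_k^{-1}Z_k^TEZ_lB_l^{-T}$ is a near-identity. Hence
\[
T=B_2^{-T}N_{32}^{-1}N_{31}B_1^T,\qquad G=B_1N_0B_1^T,\qquad N_0=\sym(N_{12}N_{32}^{-1}N_{31}).
\]
The matrix $N_0$ is a positive definite near-identity, and $V=N_0^{1/2}B_1^TG^{-1/2}$ is orthogonal. The $i$-th row of $\Xhat V^T$ equals
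\begin{align*}
&(X_i^T+e_i^TEZ_1B_1^{-T})\,N_0^{-1/2} &&\text{if } i\notin J,\\
&(X_i^T+e_i^TEZ_2B_2^{-T})\,N_{32}^{-1}N_{31}N_0^{-1/2} &&\text{if } i\in J .
\end{align*}
By (iii) and \eqref{eq:algebra}, this is within $C\xi/\sqrt\lambda$ of $X_i^T$ in both cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
Draw independent symmetric matrices $G_1,G_2,G_3$ with $\mathcal N(0,3\sigma^2)$ entries, and let $\bar G$ be their average. The matrices $A_j=A+G_j-\bar G=P+E_j$ are independent, with $\mathcal N(0,3\sigma^2)$ errors. Let $Y$ hold the top $d$ eigenvectors of $A_1$. By \eqref{eq:sin}, w.h.p.\ $s_d(Y^TU)\ge1/2$. Lemmas~\ref{lem:emb} and~\ref{lem:noise} give the first bound for $\Xhat=\Emb(A_2;Y)$.

Next put $B=\Lambda U^TY$ and $F_j=E_jYB^{-1}$, so that $A_jY=(U+F_j)B$ and $\|B^{-1}\|\le2/\lambda$. By Lemma~\ref{lem:noise}, w.h.p.\ $\|F_2\|\le1$, and each of $\|F_2\|_{2,\infty}$, $\|U^TF_2\|$, $\|U^TF_3\|$ and $\|F_2^TF_3\|$ is at most $C\eta/\lambda$. For the last of these, condition on $Y$ and $E_2$. Thus $G=\sym(Y^TA_2A_3Y)=B^T(I+D)B$ with $\|D\|\le C\eta/\lambda$. The estimator $\hat U=A_2YG^{-1/2}$ equals $(U+F_2)(I+D)^{-1/2}V$ for the orthogonal matrix $V=(I+D)^{1/2}BG^{-1/2}$. This proves the second bound.
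\end{proof}

\subsection{Proof of Theorem~\ref{thm:strong} (Recovery from one sub-gamma matrix)}
\label{apx:strong}

We first analyze a single run of the splitting step.

\begin{lemma}\label{lem:barrier}
Fix $W$ with $W^TW=I$. In every run, $\sum_{i\in\calV_k\cup H}W_iW_i^T\succeq I/12$ for each $k$. Moreover, $\E\sum_{i\in H}\log(e/\ell_i)\le Cd$.
\end{lemma}

\begin{proof}
Fix $k$. Put $\zeta_i=\mathbf 1\{i\in\calV_k\}-1/6$ and $r_i=W_i^TQ_{i-1}^{-1}W_i$. At an unflagged step, $1+\zeta_ir_i>0$, so every $Q_i$ is positive definite. If $H_k$ is the set flagged for this $k$, then
\[
\sum_{i\in\calV_k\cup H_k}W_iW_i^T
=Q_n-\frac I{12}+\frac16\sum_{i\notin H_k}W_iW_i^T+\sum_{i\in H_k}W_iW_i^T\succeq\frac I{12}.
\]

Now fix $v\ne0$ and put $a_i=v^TQ_i^{-1}v$. At an unflagged step, the Sherman--Morrison formula gives $a_i=a_{i-1}(1-\theta\psi)$, where
\[
\theta=\frac{(v^TQ_{i-1}^{-1}W_i)^2}{a_{i-1}}\le r_i\le\frac19,\qquad\psi=\frac{\zeta_i}{1+\zeta_ir_i}.
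\]
We have $|\psi|\le1$, $\psi\ge\zeta_i-r_i$ and $\E\zeta_i=1/6$. Conditionally on the past,
\[
\E(1-\theta\psi)^2\le1-2\theta\big(\tfrac16-\tfrac19\big)+\theta^2\le1 .
\]
So $a_i^2$ is a supermartingale. Taking $v=W_i$ gives $\E r_i^2\le144\ell_i^2$, and Markov's inequality gives $\Pr[i\in H]\le C\ell_i^2$. To finish, use $\ell_i\log(e/\ell_i)\le1$ and $\sum_i\ell_i=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
W.h.p.\ $\|E\|\le\lambda/2$. Then $h$ is one of at most three fixed powers of $2$, lying between $c_1\lambda/(4\sqrt n)$ and $3c_1\lambda/(2\sqrt n)$. By a union bound, it suffices to analyze the procedure with $h$ fixed at one of these values.

Put $\epsilon=10^{-3}$ and $F=E+hL$. Choose $c_1$ small and then $C_0$ large. Then $h/\sigma$ is large enough for Lemma~\ref{lem:laplace}, and w.h.p.\ $\|F\|\le\epsilon\lambda$ by Lemma~\ref{lem:noise}.

\medskip\noindent\emph{Alignment of the test matrices.}
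By \eqref{eq:sin}, $\|WW^T-UU^T\|\le2\epsilon$. Let $\Pi$ be the coordinate projection onto $\calV_k\cup H$. Lemma~\ref{lem:barrier} gives $s_d(\Pi U)\ge12^{-1/2}-2\epsilon\ge1/4$. Any unit vector $v$ in the range of the projection $\Pi-Y_kY_k^T$ is supported on $J_k$ and orthogonal to the top $d$ eigenvectors of $A'_{J_kJ_k}$. Hence
\[
\lambda\|U^Tv\|^2\le v^TPv\le\lambda_{d+1}(A'_{J_kJ_k})+\|F\|\le2\epsilon\lambda .
\]
Therefore $s_d(Y_k^TU)^2\ge1/16-2\epsilon$, and condition (i) of Lemma~\ref{lem:emb} holds with $\alpha=1/5$.

\medskip\noindent\emph{Counting the possible sets $H$.}
We bound $\ell_i$ by a leave-one-out argument, as in \citet{AFWZ}. Let $F^{(i)}$ be $F$ with row and column $i$ set to zero. Let $W^{(i)}$ hold the top $d$ eigenvectors of $P+F^{(i)}$, with diagonal eigenvalue matrix $D\succeq(1-\epsilon)\lambda I$. The matrix
\[
PW^{(i)}D^{-1}=W^{(i)}-F^{(i)}W^{(i)}D^{-1}
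\]
has norm at most $2$, has its columns in the span of $U$, and has the same $i$-th row as $W^{(i)}$. Hence $\|W^{(i)}_i\|\le2\|U_i\|$. The Davis--Kahan theorem gives
\[
\|WW^T-W^{(i)}W^{(i)T}\|\le\frac{\|(F-F^{(i)})W^{(i)}\|}{(1-2\epsilon)\lambda}
\le\frac{2\|e_i^TFW^{(i)}\|}{\lambda}+2\epsilon\|W_i^{(i)}\| .
\]
Row $i$ of $F$ is independent of $W^{(i)}$. By Lemma~\ref{lem:noise}, w.h.p.\ $\|e_i^TFW^{(i)}\|\le Ch(\sqrt d+\log n)$ for all $i$. Consequently, w.h.p.,
\[
\ell_i\le q_i:=\min\Big\{1,\ C\|U_i\|^2+C\,\frac{d+\log^2n}{n}\Big\}\quad\text{for all } i .
\]
The $q_i$ are not random, and $\sum_iq_i^2\le C(d+d^2/n+\log^4n/n)\le Cd$.

Given $A'$, Lemma~\ref{lem:barrier} and Markov's inequality show that each run has $\sum_{i\in H}\log(e/\ell_i)\le C_1d$ with probability at least $1/2$, for an absolute constant $C_1$. So w.h.p.\ the selected set belongs to the fixed family
\[
\calH=\Big\{H\subseteq[n]:\ \sum_{i\in H}\log(e/q_i)\le C_1d\Big\}.
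\]
Every $H\in\calH$ has $|H|\le C_1d$ and $\prod_{i\in H}q_i^2\ge e^{-2C_1d}$. Thus
\[
|\calH|\le e^{2C_1d}\prod_{i=1}^n(1+q_i^2)\le e^{Cd}.
\]

\medskip\noindent\emph{Bounding the noise.}
Write $E=E^\circ+(E-E^\circ)$, where $E^\circ=\E[E\mid A']$. By independence of the entries, $E^\circ_{ij}$ is a function of $A'_{ij}$ alone.

First condition on $A'$ and on all the random partitions. This fixes the selected $Y_k$, which have at most $Cd$ columns when $H\in\calH$. The entries of $E-E^\circ$ on and above the diagonal remain independent, and by Lemma~\ref{lem:laplace} this matrix has type $(C\sigma,C\beta)$. By Lemma~\ref{lem:noise}, w.h.p.\ it satisfies conditions (ii) and (iii) of Lemma~\ref{lem:emb} with $\xi=C\eta$.

Next consider $E^\circ$, which has type $(C\sigma,0)$. Fix the partition of one run and any $H\in\calH$, and build $J_k,Y_k$ from them. Then $Y_k$ depends only on $A'_{J_kJ_k}$. For $k\ne l$, the product $Y_k^TE^\circ Y_l$ involves no entry of $E^\circ$ in $J_k\times J_k$ or $J_l\times J_l$. For $i\notin J_k$, the product $e_i^TE^\circ Y_k$ involves no entry in $J_k\times J_k$. We may thus condition on those blocks and apply Lemma~\ref{lem:noise} with $t=\log|\calH|+5\log n$. Take a union bound over $H\in\calH$, over the runs, and over $i,k,l$. It shows that w.h.p.\ $E^\circ$ satisfies (ii) and (iii) for the selected test matrices, with $\xi=C\sigma\sqrt{d+\log n}$.

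So $E$ satisfies (ii) and (iii) with $\xi=C\eta\le C\sigma\sqrt n$. The constant does not depend on $C_0$, so Lemma~\ref{lem:emb} applies once $C_0$ is large.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:procrustes} and Theorem~\ref{thm:weak} (Recovery without a spectral gap)}
\label{apx:weak}

We need two published results. First, positive semidefinite matrices satisfy $\|Q^{1/2}-Q'^{1/2}\|_F^2\le\|Q-Q'\|_*$ \citep{PS}. Second, given vectors $z_i\in\R^m$ and weights $\pi_i\ge0$, there are weights $\pi_i'\ge0$, at most $4m$ of them nonzero, such that
\begin{equation}\label{eq:BSS}
\sum_i\pi_iz_iz_i^T\preceq\sum_i\pi_i'z_iz_i^T\preceq9\sum_i\pi_iz_iz_i^T
\end{equation}
\citep[Theorem 3.1]{BSS}.

\begin{proof}[Proof of Lemma~\ref{lem:procrustes}]
Put $\Delta=X'X'^T-XX^T$. For $\|V\|\le1$, let $f_i(V)=\|X_i\|^2+\|X_i'\|^2-2X_i^TVX_i'$. Take a singular value decomposition $V=O_1\Sigma O_2^T$. The inequality $x^2+y^2-2sxy\ge(x-y)^2/2$, valid for $s\in[0,1]$, gives $\|O_1^TX_i-O_2^TX_i'\|^2\le2f_i(V)$. By the minimax theorem,
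\[
\tfrac12\delta(X',X)^2\le\min_{\|V\|\le1}\max_if_i(V)=\max_\pi\min_{\|V\|\le1}\sum_i\pi_if_i(V),
\]
where $\pi$ ranges over probability vectors. Fix $\pi$, and put $D=\operatorname{diag}(\sqrt{\pi_i})$, $Q=DXX^TD$ and $Q'=DX'X'^TD$. The inner minimum equals
\[
\tr Q+\tr Q'-2\|Q^{1/2}Q'^{1/2}\|_*\le\|Q^{1/2}-Q'^{1/2}\|_F^2\le\|D\Delta D\|_* .
\]

Apply \eqref{eq:BSS} to $z_i=(X_i,X_i',1)\in\R^{2d+1}$. The resulting $\pi'$ is supported on a set $S$ with $|S|\le12d$, and $\sum_i\pi_i'\le9$. Put $D'=\operatorname{diag}(\sqrt{\pi_i'})$. By the first inequality in \eqref{eq:BSS}, $D[X,X']=\Theta D'[X,X']$ for some $\Theta$ with $\|\Theta\|\le1$. Hence $\|D\Delta D\|_*\le\|D'\Delta D'\|_*$.

For every nonempty $S'\subseteq S$, some row of $\Delta_{S'S'}$ has norm at most $\|\Delta\|_\sharp$. Remove such indices one at a time. Recording each removed row, with its diagonal entry halved, gives a matrix $T$ such that $\Delta=T+T^T$ on $S\times S$ and $\|T\|_{2,\infty}\le\|\Delta\|_\sharp$. Therefore
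\[
\|D'\Delta D'\|_*\le2\|D'T\|_F\|D'\|_F\le18\|\Delta\|_\sharp. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By the definition of $\check X$, we have $\|\check X\check X^T-P\|_\sharp\le2\|E\|_\sharp$. Now apply Lemmas~\ref{lem:procrustes} and~\ref{lem:sharp}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax} (The minimax rate)}
\label{apx:minimax}

By sufficiency and scaling, we may assume that we observe one matrix $A$ with $\mathcal N(0,1)$ errors. Then $\eta=\sqrt{d+\log n}$.

\medskip\noindent\emph{Upper bounds.}
Theorem~\ref{thm:weak} covers $\lambda_0\le(1-\eps)\sqrt n$, and Theorem~\ref{thm:strong} covers $\lambda_0\ge C_0\sqrt n$. If $\lambda_0\le C_0\sqrt n$ and $d\ge c_\eps n$, then $\sqrt\eta\le C_\eps\eta/\sqrt{\lambda_0}$, so Theorem~\ref{thm:weak} suffices again. It remains to treat $\lambda_0\ge(1+\eps)\sqrt n$ and $d\le c_\eps n$, where we may take $c_\eps$ as small as we wish.

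Put $\theta=1+\eps/2$, $t=1+\eps/4$ and $z=t+1/t>2$. Define $\gamma>0$ by $\theta\sqrt{1+\gamma^2}=1+\eps$. If $G$ is an independent copy of the noise, then $A_1=A+\gamma G$ and $A_2=A-G/\gamma$ are independent. Add independent normal noise to the diagonal of $A_1$ to double its variance, and divide by $\sqrt{n(1+\gamma^2)}$. We obtain $M=P'+\Gamma$. Here $P'\succeq\theta UU^T$ is a multiple of $P$, and $\Gamma$ is a GOE matrix with off-diagonal variance $1/n$.

To study $M$, we may assume by rotation invariance that $U$ spans the first $d$ coordinates. Partition $\Gamma$ accordingly. By the semicircle law and the convergence of $\|\Gamma\|$ to $2$, with probability $1-o(1)$,
\[
\|\Gamma\|\le(2+z)/2,\qquad n^{-1}\tr(z-\Gamma)^{-1}=1/t+o(1).
\]
Let $Q=(z-\Gamma_{22})^{-1}$. Then $\|Q\|\le C_\eps$, and interlacing gives $n^{-1}\tr Q\ge1/t-o(1)-C_\eps d/n$. Conditionally on $\Gamma_{22}$, Bernstein's inequality and a net of the unit sphere of $\R^d$ give, w.h.p.,
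\[
\|\Gamma_{11}\|+\|\Gamma_{12}Q\Gamma_{21}-(n^{-1}\tr Q)I\|\le C_\eps\eta/\sqrt n .
\]
Since $\theta-z+1/t=\eps/4$, the Schur complement $P'_{11}+\Gamma_{11}-z+\Gamma_{12}Q\Gamma_{21}$ is positive definite for small $c_\eps$ and large $n$. Thus $\lambda_d(M)>z$.

By \eqref{eq:sin}, the top $d$ eigenvectors $Y$ of $M$ satisfy $\|(I-UU^T)Y\|\le(2+z)/(2z)<1$. So $s_d(Y^TU)\ge\alpha$ for some $\alpha>0$ depending only on $\eps$. As $Y$ is independent of $A_2$, Lemmas~\ref{lem:emb} and~\ref{lem:noise} apply to $\Emb(A_2;Y)$ with $\xi=C_\eps\eta$. The condition $\xi\le c_\alpha\lambda$ holds for small $c_\eps$ and large $n$.

\medskip\noindent\emph{Lower bounds.}
We use Fano's inequality in the following form. Take $m\ge16$ priors on the parameter class whose supports are at mutual $\delta$-distance at least $\rho$. Suppose that the induced laws $\Pr_j$ of $A$ satisfy $\KL(\Pr_j,\mathbb Q)\le\frac14\log m$ for some law $\mathbb Q$. Then $\mathcal R(\lambda_0)\ge\rho/2$. For fixed means $P$ and $P'$, the divergence is at most $\|P-P'\|_F^2/2$.

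\medskip\noindent\emph{The case $\lambda_0\ge\sqrt n$.}
We use two families of point masses.

(a) Let $d\le n/2$. Let $X^{(0)}$ have top block $\sqrt{\lambda_0}I_d$ and zeros elsewhere. For $j>d$, put $X^{(j)}=X^{(0)}+ae_je_1^T$, where $a=c\sqrt{\log n/\lambda_0}$. Comparing row norms shows that these matrices are $a$-separated. Their divergences from $X^{(0)}$ are at most $\lambda_0a^2+a^4\le2c^2\log n$. Thus $\mathcal R(\lambda_0)\ge c\sqrt{\log n/\lambda_0}$.

(b) Let $d$ exceed a large constant. At least half of the symmetric $d\times d$ sign matrices have $\|S\|\le C\sqrt d$. Greedy packing selects $e^{cd^2}$ of these with mutual distances $\|S-S'\|_F\ge cd$. Let $X_S$ have top block $B_S=2\sqrt{\lambda_0}I+aS$ and zeros elsewhere, with $a=c'/\sqrt{\lambda_0}$. For small $c'$, the eigenvalues of $B_S$ lie in $[\sqrt{\lambda_0},3\sqrt{\lambda_0}]$. Hence, for every orthogonal $V$,
\[
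2\sqrt{\lambda_0}\,\|B_S-B_{S'}\|_F\le\|B_S^2-B_{S'}^2\|_F\le6\sqrt{\lambda_0}\,\|B_S-B_{S'}V\|_F .
\]
So the $X_S$ are $ca\sqrt d$-separated, and their divergences from the model with $S=0$ are at most $18c'^2d^2$. Thus $\mathcal R(\lambda_0)\ge c\sqrt{d/\lambda_0}$.

Together, (a) and (b) give $\mathcal R(\lambda_0)\ge c\eta/\sqrt{\lambda_0}$ for every $d$. For standard Laplace errors, shifting an entry by $\mu$ costs divergence $|\mu|+e^{-|\mu|}-1\le\min(|\mu|,\mu^2/2)$. Then (b) is unchanged, and (a) allows $a=c\log n/\sqrt{\lambda_0}$. This proves the claim made after Theorem~\ref{thm:minimax}.

\medskip\noindent\emph{The case $\lambda_0\le(1-\eps)\sqrt n$.}
If $d\ge c_\eps n$, then $\mathcal R(\lambda_0)\ge\mathcal R(\sqrt n)\ge c\eta n^{-1/4}$, which is of order $\sqrt\eta$. So assume that $d/n$ is small in terms of $\eps$.

Let $r\le d$ and $B\in\R^{k\times r}$, where $k/n$ is also small, and put $p=n-k-d+r$. Consider the prior
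\[
X=\begin{pmatrix}B&0\\ \sqrt{\lambda_0}\,O&0\\0&\sqrt{\lambda_0}\,I_{d-r}\end{pmatrix}.
\]
Here $O$ is a uniformly random $p\times r$ matrix with orthonormal columns, conditioned on $\sum_i\|O_i\|^4\le6r^2/p$. This event has probability at least $1/2$, since $\E\|O_i\|^4\le3r^2/p^2$. We always have $X^TX\succeq\lambda_0I$. Let $\Pr_B$ be the law of $A$, and let $\mathbb Q$ be its law when the first $r$ columns of $X$ are replaced by zeros. We claim that
\begin{equation}\label{eq:hide}
\KL(\Pr_B,\mathbb Q)\le C_\eps\big(r^2+\|B^TB\|_F^2\big).
\end{equation}

We use the second moment method, as in \citet{PWBM}. Let $M$ be the contribution of the first $r$ columns to $XX^T$, and let $M',O'$ come from an independent copy. Then $\KL(\Pr_B,\mathbb Q)\le\log\E\exp(\sum_{i\le j}M_{ij}M'_{ij})$, and
\begin{align*}
\sum_{i\le j}M_{ij}M'_{ij}&=\tfrac12\|B^TB+\lambda_0O^TO'\|_F^2+\tfrac12\sum_iM_{ii}M'_{ii}\\
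&\le\tfrac\gamma2\|O^TO'\|_F^2+C_\eps\|B^TB\|_F^2+Cr^2,
\end{align*}
where now $\gamma=(1+\eps)\lambda_0^2\le(1-\eps)n$. We may remove the conditioning on $O,O'$ at the cost of a factor $4$.

Realize $O$ as the polar factor of a standard normal $p\times r$ matrix $G$. Then $\E[G\mid O]=\alpha O$ with $\alpha\ge\E s_r(G)\ge\sqrt p-\sqrt r$, so $\alpha^2\ge(1-\eps/2)n$. By Jensen's inequality, $\E e^{\langle D,O\rangle}\le e^{\|D\|_F^2/(2\alpha^2)}$ for every fixed $D$. With $\Xi$ an independent standard normal $r\times r$ matrix,
\[
\E e^{\gamma\|O^TO'\|_F^2/2}=\E e^{\sqrt\gamma\langle\Xi,O^TO'\rangle}
\le\E e^{\gamma\|\Xi\|_F^2/(2\alpha^2)}=(1-\gamma/\alpha^2)^{-r^2/2}\le e^{C_\eps r^2}.
\]
This proves \eqref{eq:hide}. We apply it twice.

First take $r=1$, $k=\lceil\sqrt n\rceil$ and $B=ae_j$ for $j\le k$, where $a^4=c_\eps\log n$. These priors are $a$-separated. Thus $\mathcal R(\lambda_0)\ge c_\eps(\log n)^{1/4}$.

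Next take $r=d$, $k=Ld$ for an integer $L\ge16$, and $B=aS$ with $S\in\{\pm1\}^{k\times d}$. By Markov's inequality, at least half of these $S$ satisfy $\|S^TS\|_F^2\le4dk^2$. For fixed $S$, the function $S'\mapsto\|S^TS'\|_*$ is convex and $\sqrt{kd}$-Lipschitz. Its mean over uniform sign matrices is at most $\sqrt d\sqrt{kd^2}\le kd/4$. By Talagrand's convex concentration inequality, it exceeds $kd/2$ with probability at most $2e^{-ckd}$. Greedy packing therefore yields at least $e^{cLd^2}/4$ matrices with $\|S^TS\|_F^2\le4dk^2$ and, for each distinct pair,
\[
\min_V\|S-S'V\|_F^2=2kd-2\|S^TS'\|_*\ge kd .
\]
Take $a^4=1/(L^2d)$. The priors are separated by $a\sqrt d=d^{1/4}/\sqrt L$, and \eqref{eq:hide} is at most $5C_\eps d^2$. Fano's inequality applies once $L$ is large in terms of $\eps$. We fix $L$ first and the bound on $d/n$ afterwards, so that $k/n$ is small. Thus $\mathcal R(\lambda_0)\ge c_\eps d^{1/4}$, which completes the proof. \qed

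\subsection{Proof of Theorem~\ref{thm:main} (Estimated weights)}
\label{apx:main}

Write $v_s=\nu_s+b_s^2$, $\sigma=\sigma_u$, $\beta=\beta_u$ and $E^{(s)}=A^{(s)}-P$.

\medskip\noindent\emph{The variance estimates.}
Let $\Omega_a$ be the event that $\tau_s/64\le\hat\tau_{s,a}\le C\tau_s$ for all $s$. We show that it holds w.h.p. Fix $s$ and $a$, and put $t=5\log(Nn)$. By \eqref{eq:cond}, both $t^2/n$ and $K^2t/n$ are small.

Let $\Sigma$ be the sum of $(E^{(s)}_{ij})^2$ over $i\le j$ in $T_a$, and let $\mu=\E[\Sigma\mid T_a]\le n^2\tau_s$. We have $\E\mu\ge n^2\tau_s/8$, and moving one vertex changes $\mu$ by at most $nv_s$. The bounded differences inequality gives
\[
\Pr[\mu<n^2\tau_s/16]\le e^{-n/(128K^2)}\le e^{-t}.
\]
Condition on a set $T_a$ with $\mu\ge n^2\tau_s/16$. The lower tail bound for sums of independent nonnegative variables gives
\[
\Pr[\Sigma<\mu/2]\le\exp\big(-\mu^2/(Cn^2v_s^2)\big)\le e^{-t}.
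\]
For the upper tail, all squared entries are at most $Cv_st^2$ except with probability $2n^2e^{-t}$. Chernoff's bound for the squares truncated at that level then gives $\Sigma\le2\mu+Cv_st^3\le Cn^2\tau_s$, except with further probability $e^{-t}$. Finally, Lemma~\ref{lem:noise} gives $\|E^{(s)}\|^2\le Cv_sn$ except with probability $e^{-t}$.

If $M$ has rank at most $d$, then $M-P_{T_aT_a}$ has rank at most $2d$. Hence
\[
\Sigma-2d\|E^{(s)}\|^2\le n^2\hat\tau_{s,a}\le2\Sigma .
\]
The left side is at least $n^2\tau_s/32-CKdn\tau_s\ge n^2\tau_s/64$. A union bound over $s$ shows that $\Omega_a$ holds w.h.p. On $\Omega_1$ we have $cu_s\le\hat u_s\le Cu_s$ for all $s$.

\medskip\noindent\emph{The averages.}
Fix $\calS$ with $\sum_{s\in\calS}u_s\ge c$. Write $\hat A^{\calS}-P=E_1+E_2$, where $E_2$ is the part supported on $T_1\times T_1$. The matrix $E_a$ vanishes on $T_a\times T_a$, and its weights depend only on the blocks indexed by $T_a\times T_a$. Condition on the vertex partition, on those blocks of all the networks, and on the networks outside $\calS$. On $\Omega_a$, the weights are then fixed and at most $Cu_s$. By \eqref{eq:weights},
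\begin{equation}\label{eq:condtype}
E_a\text{ conditionally has type }(C\sigma,C\beta).
\end{equation}
Take $\calS=[N]$ and apply Lemma~\ref{lem:sharp} to $E_1$ and $E_2$ separately. W.h.p.\ $\|\hat A^{[N]}-P\|_\sharp\le C\eta$, and the bound for $\check X$ follows from Lemma~\ref{lem:procrustes}.

\medskip\noindent\emph{The first case of the procedure.}
On $\Omega_1$, the selected network belongs to the fixed set $\{s:u_s\ge c\}$, which has at most $1/c$ members. Each member has $\sqrt{v_s}\le\sigma/c$ and $b_s\le\beta/c$. Apply Theorem~\ref{thm:strong} to each of them and take a union bound.

\medskip\noindent\emph{The second case.}
Given the data, the $\hat u$-mass of a random subset has mean $1/2$ and variance $\sum_s\hat u_s^2/4\le1/32$. By Chebyshev's inequality, each draw is acceptable with probability at least $1/2$. So w.h.p.\ a subset is selected. On $\Omega_1$, both it and its complement have $u$-mass at least $c$.

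The subsets are drawn independently of the data. It therefore suffices to treat a fixed $\calS$ with this last property, and to take a union bound over the $O(\log n)$ draws. We apply Lemma~\ref{lem:noise} with $t=5\log n$, which leaves room for that union bound.

By \eqref{eq:condtype} for the complement, $\|\hat A^{[N]\setminus\calS}-P\|\le C\sigma\sqrt n$. Hence $s_d(Y^TU)\ge1/2$ by \eqref{eq:sin}. The conditioning in \eqref{eq:condtype} for $\calS$ fixes $Y$. Thus $\|Y^TE_aY\|\le C\eta$ and $\|E_aY\|_{2,\infty}\le C\eta$ for $a=1,2$. Lemma~\ref{lem:emb} now gives $\delta(\Xhat,X)\le C\eta/\sqrt\lambda$. \qed

\end{document}
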